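\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
{\theoremstyle{remark}\newtheorem*{rmk*}{Remark}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\aopt}{a_{\rm o}}
\newcommand{\Wo}{W_{\rm o}}

\begin{document}
\title{\LARGE\bf The Limits of Local Information in Multiagent Systems Design:\\ Optimal Learning Without the Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The performance of a distributed algorithm depends both on what the agents observe and on how they use it. For covering problems, Paccagnan and Marden showed that best responses to adaptive utilities match the optimal price of anarchy without knowledge of the cardinality $k$, the largest number of agents that can share a resource. We show that the same observations support a strictly better guarantee, and we determine the best one. Our algorithm does not know $k$, converges to a Nash equilibrium, and after $R$ rounds of best responses secures a fraction $1-(1-1/k)^k-O(k/R)$ of the optimal welfare. For every $k\ge2$, both the constant and the order $1/R$ are optimal, even among deterministic best response schemes that are centrally coordinated and know $k$. We then allow the welfare of a resource to be any positive function of its number of users. Local best responses approach the correlation gap of that function, and no protocol with subexponential communication can exceed it.
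\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{any} engineering systems consist of agents that share resources and see only their own surroundings. A successful way to control them is to assign each agent a local utility and let the agents best respond \cite{MW}. The resulting algorithm is usually certified by the price of anarchy, that is, by the efficiency of the worst equilibrium of the designed game.

For covering problems, the utilities with the best price of anarchy were found by Gairing \cite{Gairing}. They depend on the \emph{cardinality} $k$, the largest number of agents that can select one resource. Paccagnan and Marden \cite{PM} removed the need to know $k$. In their algorithm each resource adapts its utility to the occupancy it has observed, and the equilibrium reached meets Gairing's bound. This leaves three questions. Can adaptive utilities guarantee more than that bound? How many best responses are needed? And what happens beyond covering problems, a direction suggested at the end of \cite{PM}?

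We answer these questions with the same observations and the same round-robin best responses as in \cite{PM}. Let
\[
\rho_k=1-(1-1/k)^k .
\]
Our contributions are the following.
\begin{itemize}
\item[i)] We give an algorithm that ignores $k$, converges to a Nash equilibrium, and has efficiency $\rho_k-O(\min\{k/R,1/\sqrt R\})$ after $R$ rounds. For large $R$ this exceeds the bound of \cite{PM} for every $k\ge2$; for $k=2$ the constant rises from $2/3$ to $3/4$. This is Theorem \ref{thm:main}.
\item[ii)] We prove that no deterministic best response scheme guarantees more than $\rho_k-1/(6k^2(R+2))$ after $R$ rounds. The optimal guarantee is therefore $\rho_k-\Theta(1/R)$ for each $k\ge2$, whether or not $k$ is known. This is Theorem \ref{thm:rounds}.
\item[iii)] For an arbitrary positive welfare function, we identify the correlation gap as the threshold for efficient algorithms, and we reach it with local rules that ignore $k$. This is the content of Theorems \ref{thm:general} and \ref{thm:comm}.
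\end{itemize}

Section \ref{sec:model} fixes the model and reviews earlier work. Sections \ref{sec:alg}, \ref{sec:horizon} and \ref{sec:general} present the three contributions in turn. The proofs are collected in the appendices.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The symbols $\mathbf 1$ and $\Bin$ denote an indicator and a binomial random variable. For a set $S$ of resources, $v(S)=\sum_{r\in S}v_r$.

\section{Resource allocation via adaptive utilities}\label{sec:model}
\subsection{Model}
There are $n$ agents and a set $\mR$ of $m$ resources with values $v_r\ge0$. Agent $i$ selects $a^i$ from a nonempty family $\mA^i\subseteq2^{\mR}$. If $|a|_r$ agents select $r$ in the allocation $a=(a^1,\dots,a^n)$, the welfare is
\[
W(a)=\sum_{r\in\mR}v_r\,w(|a|_r),
\]
where $w(0)=0$ and $w(j)>0$ for $j\in[n]$. \emph{Covering problems} correspond to $w(j)=\min\{j,1\}$. We fix an optimal allocation $\aopt$ and assume $\Wo=W(\aopt)>0$. The \emph{efficiency} of $a$ is $W(a)/\Wo$. The \emph{cardinality} is $k=\max_{r,a}|a|_r$, so at most $k$ agents have access to any one resource.

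\begin{definition}[Local scheme]
Start from any allocation $a_0$. At time $t=0,1,\dots$, agent $i=1+(t\bmod n)$ moves to the action $a^i\in\mA^i$ that maximises
\[
\sum_{r\in a^i}v_r\,f_{r,t}\bigl(|(a^i,a_t^{-i})|_r\bigr).
\]
The scheme is \emph{local} if the distribution rule $f_{r,t}:[n]\to\mathbb R$ depends on the instance only through $n$, $w$ and the counts $|a_0|_r,\dots,|a_t|_r$. A \emph{round} is a block of $n$ steps in which agents $1,\dots,n$ move.
\end{definition}

Ties are broken by a fixed order on $2^{\mR}$. The algorithm of \cite{PM} is the local scheme in which $f_{r,t}$ is determined by $\max_{s\le t}|a_s|_r$. We will also use the \emph{marginal contribution} rule $f^{\rm mc}(j)=w(j)-w(j-1)$.

\subsection{Related Work and Known Guarantees}
The benchmark for covering problems is the following. We write $\poa_k$ for the quantity called $\poa(f_k^\star,k)$ in \cite{PM}.

\begin{prop}[\cite{Gairing,PM}]
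Let $k\ge2$. The best price of anarchy of a fixed non-increasing rule with $f(1)=1$ is\footnote{The sum is printed from $i=1$ in the arXiv version of \cite{PM}. The value $\poa_3=7/11$ used there corresponds to the formula given here.}
\[
\poa_k=1-\frac1{e_k},\qquad e_k=\frac1{(k-1)(k-1)!}+\sum_{i=0}^{k-1}\frac1{i!}.
\]
There is a local scheme that does not use $k$ and converges in finitely many steps to an equilibrium of efficiency at least $\poa_k$.
\end{prop}

Optimal fixed rules for other welfare functions were later obtained in \cite{PartI,PartII,CPM}. Their guarantees hold only in the limit: over the class of concave welfare functions, no fixed design ensures efficiency above $1/2$ after a fixed number of rounds \cite{Konda}. For cost minimisation, Paccagnan and Gairing \cite{PG} match the best polynomial-time ratio with taxes computed centrally from a convex relaxation of the instance.

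The constant $\rho_k$ is well known from the centralised rounding of linear programs \cite{AS,DS}. That approach was extended to concave welfare in \cite{BFF}, and accelerated by smoothing in \cite{FLZ}. We borrow its outline: we optimise a concave relaxation by the Frank--Wolfe method \cite{FW,Jaggi} and round by conditional expectations. What is new is that this can be done by a local scheme, in a number of rounds independent of $n$ and $m$, and at the optimal rate without knowing $k$.

\section{Beyond the optimal price of anarchy}\label{sec:alg}
This section concerns covering problems with $k\ge2$. When $k=1$, one round with $f^{\rm mc}$ gives an optimal allocation.

\subsection{Algorithm description and locality}
It is convenient to describe a scheme through \emph{prices}. Resource $r$ keeps a record $q_r^j\in[0,1]$ for each agent $j$, initially $\mathbf 1\{r\in a_0^j\}$. It also keeps the set $V_r$ of agents that have selected it so far, including at time $0$. In a \emph{step of weight $\delta$}, the mover $i$ is offered prices $\lambda_r$ and chooses $a^i$ to maximise $\sum_{r\in a^i}v_r\lambda_r$. The sets $V_r$ are then updated, and
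\[
q_r^i\gets(1-\delta)q_r^i+\delta\,\mathbf 1\{r\in a^i\}\qquad\forall r\in\mR .
\]
Although resources observe counts and not identities, all the prices below are realised by distribution rules of a local scheme (Lemma \ref{lem:local}).

The basic routine takes, for each resource, a concave function $\phi_r$ and a set of agents $U_r$.

\smallskip
\noindent\textsc{Learn}$(\phi,U)$: run $T$ rounds. In round $\tau$, use the weight $\delta_\tau=2/(\tau+1)$ and offer the mover $i$ the prices
\[
\lambda_r=\mathbf 1\{i\in U_r\}\;\phi_r'\Bigl(\delta_\tau+\sum_{j\in U_r}q_r^j\Bigr),
\]
computed from the current records.
\smallskip

Fix an integer $T\ge784$ and let $\eps=7/\sqrt T\le1/4$. We use three kinds of functions on $[0,\infty)$. For integers $\ell\ge2$ let
\[
G_\ell(y)=1-(1-y/\ell)_+^{\ell},\qquad\text{so that } G_\ell(1)=\rho_\ell .
\]
The functions $\xi$ and $\zeta$ vanish at $0$, are constant on $[1,\infty)$, and on $[0,1]$ satisfy
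\[
\xi'(y)=\min\Bigl\{1,\frac{1-y}{\eps}\Bigr\},\quad
\zeta'(y)=\min\Bigl\{\frac{4-2y}{3},\frac{1-y}{\eps}\Bigr\}.
\]

\begin{algorithm}[h]
\caption{Learning with adaptive prices}\label{alg:main}
\begin{algorithmic}[1]
\State \emph{Locate.} Run \textsc{Learn} with $\phi_r=\xi$ and $U_r=[n]$. Call $r$ \emph{heavy} if at the end $\sum_jq_r^j>1/2$.
\State \emph{Explore.} Run $T$ rounds of weight $0$, with $\lambda_r=1$ if $r$ is heavy and $i\notin V_r$, and $\lambda_r=0$ otherwise.
\State \emph{Refine.} For heavy $r$, fix $U_r$ to the present $V_r$, and set $\ell_r=\max\{2,|U_r|\}$ and $\phi_r=G_{\ell_r}/\rho_{\ell_r}$. For other $r$, set $U_r=[n]$ and $\phi_r=\zeta$. Run \textsc{Learn}.
\State \emph{Commit.} From now on use weight $1$ and the prices $\lambda_r=\prod_{j\ne i}(1-q_r^j)$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence and performance}
\begin{thm}\label{thm:main}
Consider a covering problem with cardinality $k\ge2$, any initial allocation, and any $T\ge784$.
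\begin{itemize}
\item[i)] Algorithm \ref{alg:main} is a local scheme. After $3T+1$ rounds every resource uses the rule $f^{\rm mc}$, and $a_t$ converges in finitely many steps to a Nash equilibrium $a_e$ of the corresponding game.
\item[ii)] For all $t\ge(3T+1)n$, and hence also at $a_e$,
\begin{equation}\label{eq:main}
\frac{W(a_t)}{\Wo}\ge\rho_k-\min\Bigl\{\frac{170+2k}{T},\frac{11}{\sqrt T}\Bigr\}.
\end{equation}
\item[iii)] It holds that $\rho_k-\poa_k\ge1/(11k)$. In particular, if $T>11n(170+2n)$, the bound \eqref{eq:main} is strictly larger than $\poa_k$, whatever the value of $k$.
\end{itemize}
\end{thm}
The proof is in Appendix \ref{app:proofs}. It shows that $k$ can be replaced in \eqref{eq:main} by the largest number of distinct agents that actually visit one resource, or by $2$ if that is larger. Table \ref{tb} compares the two constants.

\begin{table}[h]
\centering
\caption{Guarantees for covering problems}\label{tb}
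\begin{tabular}{lccccc}
$k$&2&3&4&5&10\\\hline
$\poa_k$ \cite{Gairing,PM}&0.667&0.636&0.633&0.632&0.632\\
$\rho_k$&0.750&0.704&0.684&0.672&0.651\\\hline
\end{tabular}
\end{table}

\begin{rmk*}
The relaxation $\min\{y,1\}$ does not involve $k$, but it has a kink, and smoothing the kink leads to a loss of order $1/\sqrt T$. The functions $G_\ell$ are smooth, but require the number of agents with access to the resource. The second phase learns this number, well enough, on the heavy resources, whose total value is $O(\Wo)$. The other resources lie far from the kink in the first solution, and the slack that this leaves pays for their smoothing.
\end{rmk*}

\begin{rmk*}
The improvement costs memory: a resource stores $n$ records, where in \cite{PM} it stores one integer. The transient rules are non-negative, but need not be monotone or normalised. Finally, \eqref{eq:main} concerns the equilibrium that is reached. Other equilibria of the final game may be worse.
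\end{rmk*}

\subsection{Arbitrary order of revision}
Algorithm \ref{alg:main} relies on the round-robin order. That order can be dispensed with if the agents have private randomness, at the cost of a slower rate. Divide time into windows of $b$ steps, and assume only that every agent moves at least once in each window.

Let $\eps\in(0,1/4]$ now be arbitrary, and define $\xi$ as above. In window $\tau\le T$, resource $r$ uses the constant rule
\[
f_r\equiv\xi'\bigl((1-\delta_\tau)y_r+n\delta_\tau\bigr),
\]
where $y_r=0$ initially. At the end of the window it sets $y_r\gets(1-\delta_\tau)y_r+\delta_\tau|a|_r$. Each agent independently draws an index $\tau\in[T]$ with probability proportional to $\tau$, and in window $T+1$ returns to its action from window $\tau$. From then on all resources use $f^{\rm mc}$.

\begin{prop}\label{prop:async}
If $T\ge20n/\eps^2$, this procedure converges in finitely many steps to a Nash equilibrium $a_e$, and $\E\,W(a_e)\ge(1-\eps)\rho_k\Wo$.
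\end{prop}
The proof is in Appendix \ref{app:proofs}. If movers are drawn uniformly at random, the assumption fails in the first $T+1$ windows with probability at most $n(T+1)e^{-b/n}$.

\section{The cost of a finite horizon}\label{sec:horizon}
We now show that the loss in \eqref{eq:main} cannot be removed, even by a much stronger designer. A \emph{coordinated scheme} is a deterministic procedure that knows $\mR$, the values and $k$, and observes all past allocations. At each step it picks an agent and an arbitrary utility function on $2^{\mR}$, to which that agent best responds. Every local scheme is of this type.

\begin{thm}\label{thm:rounds}
For every $k\ge2$, $M\ge1$ and coordinated scheme, there are a covering problem with $k$ agents and cardinality $k$, and an initial allocation, such that after $M$ best responses
\[
\frac{W(a_M)}{\Wo}\le\rho_k-\frac1{6k(M+k+1)}.
\]
\end{thm}
The proof is in Appendix \ref{app:proofs}.

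\begin{rmk*}
Taking $M=kR$, no scheme guarantees more than $\rho_k-1/(6k^2(R+2))$ after $R$ rounds. Together with Theorem \ref{thm:main}, this shows that for fixed $k$ the number of rounds needed to reach $\rho_k-\theta$ is $\Theta(1/\theta)$. Neither knowledge of the cardinality nor central coordination improves the constant or this order.
\end{rmk*}

\section{The case of general welfare functions}\label{sec:general}
Let $w$ now be arbitrary. For $p\in[0,1]^n$, consider $\{0,1\}$-valued random variables $X_1,\dots,X_n$ with means $p^1,\dots,p^n$. Let $F_w(p)$ be the value of $\E\,w(\sum_jX_j)$ when they are independent, and let $w^+(p)$ be its maximum over all joint laws. The \emph{correlation gap} \cite{ADSY} at cardinality $k$ is
\[
\alpha_k(w)=\inf\Bigl\{\frac{F_w(p)}{w^+(p)}:\ 1\le|\{j:p^j>0\}|\le k\Bigr\}.
\]
Set $\Delta=\max_{j\in[n]}|w(j)-w(j-1)|$ and $w_{\min}=\min_{j\in[n]}w(j)$.

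\begin{thm}\label{thm:general}
For every $w$ and $T\ge784$ there is a local scheme, independent of $k$, that converges in finitely many steps to a Nash equilibrium of the game with rule $f^{\rm mc}$ and has the following guarantee for all $t\ge(T+1)n$.
\begin{itemize}
\item[i)] In general,
\[
\frac{W(a_t)}{\Wo}\ge\alpha_k(w)-\frac{2nm\Delta}{w_{\min}\sqrt T}.
\]
\item[ii)] If $w$ is concave and non-decreasing, the scheme can be chosen so that $W(a_t)/\Wo\ge\alpha_k(w)-14/\sqrt T$. In this case
\begin{equation}\label{eq:binom}
\alpha_k(w)=\min_{j\in[k]}\frac{\E\,w(\Bin(k,j/k))}{w(j)}.
\end{equation}
\end{itemize}
\end{thm}

The constant $\alpha_k(w)$ is optimal for each individual $w$ and $k$. To state this, suppose that $\mA^i$ is known only to agent $i$, and that the agents may broadcast arbitrary messages.

\begin{thm}\label{thm:comm}
Fix $w$, $k\ge2$ and $\theta>0$. There is $c>0$ such that the following holds for all large $m$. A randomised protocol with expected efficiency at least $\alpha_k(w)+\theta$ on all problems with $k$ agents and $m$ resources of unit value must communicate at least $e^{cm}$ bits in the worst case.
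\end{thm}
Both proofs are in Appendix \ref{app:proofs}.

\begin{rmk*}
Problems with $k$ agents have cardinality at most $k$, and a best response can be announced with $m$ bits. Thus polynomially many best responses suffice for $\alpha_k(w)-\theta$, while $\alpha_k(w)+\theta$ requires exponentially many. For covering, \eqref{eq:binom} equals $\rho_k$. In general it is the finite-$k$ analogue of the Poisson concavity ratio of \cite{BFF}. The proof of Theorem \ref{thm:comm} adapts the reduction of Nisan \cite{Nisan}, and its covering case is essentially the bound for fractionally subadditive auctions in \cite{DNS}.
\end{rmk*}

\section{Conclusion}
We have determined what best responses to locally adapted utilities can efficiently guarantee. The answer is the correlation gap, which for covering problems is strictly above the optimal price of anarchy, and the cardinality is not needed to reach it. For covering we also found the optimal order of convergence for each fixed $k$. We did not optimise the numerical constants. The dependence on $k$ of the coefficient of $1/R$, which lies between orders $k^{-2}$ and $k$, remains open, as does the optimal rate for general $w$.

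\appendices
\section{}\label{app:proofs}
The proofs use Lemmas \ref{lem:local}--\ref{lem:surr}, which are stated and proved in Appendix \ref{app:lemmata}.

Call an array $p=(p_r^j)$ \emph{feasible} if, for each $j$, some distribution on $\mA^j$ selects each $r$ with probability $p_r^j$. We identify an allocation with its indicator array. The records $q$ are always feasible, and $q_r^j>0$ only if $j\in V_r$. Put
\[
F(q)=\sum_rv_rF_w(q_r).
\]
This is the expected welfare when the agents draw their actions independently, so $F(q)\le\Wo$. Finally, let $\Gamma_\tau=\tau(\tau+1)/2$, so that
\begin{equation}\label{eq:gamma}
\delta_\tau\Gamma_\tau=\tau,\qquad(1-\delta_\tau)\Gamma_\tau=\Gamma_{\tau-1}.
\end{equation}

\section*{Proof of Theorem \ref{thm:main}}
\begin{proof}
i) For covering, $F_w(q_r)=1-\prod_j(1-q_r^j)$, so the prices of the last phase are those of Lemma \ref{lem:round}. The claim follows from Lemmas \ref{lem:local} and \ref{lem:round}.

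ii) Let $q$ be the records after the third phase, and let $\kappa=\max\{2,\max_r|V_r|\}\le k$ at that time. By Lemma \ref{lem:round}, it suffices to bound $F(q)$ from below. Let $H$ be the set of heavy resources, and let $\psi$ be the function in Lemma \ref{lem:surr}.

By Lemma \ref{lem:surr} iv), the loss factor $(2+9L)/T$ of Lemma \ref{lem:learn} is at most $22/(\eps T)\le\eps/2$ for $\xi$ and $\zeta$. For $G_\ell/\rho_\ell$ it is $29/T$, which is also at most $\eps/2$.

\emph{First phase.} Let $\hat q$ be the records at its end, and $\hat y_r=\sum_j\hat q_r^j$. Lemma \ref{lem:learn} with $p=\aopt$ and Lemma \ref{lem:surr} iii) give
\begin{equation}\label{eq:ph1}
\sum_rv_r\min\{\hat y_r,1\}\ge(1-\eps/2)^2\Wo\ge(1-\eps)\Wo .
\end{equation}
By Lemma \ref{lem:surr} i) and ii), $\Wo\ge F(\hat q)\ge\rho_\kappa\psi(1/2)v(H)$. Hence
\begin{equation}\label{eq:heavy}
\rho_\kappa v(H)\le2\Wo .
\end{equation}

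\emph{Second phase.} Let $U_r$ be the sets fixed at the start of the third phase, and let $d_i=v(\{r\in\aopt^i:i\notin U_r\})$. The resources counted in $d_i$ are heavy, and agent $i$ did not visit them up to the end of the second phase. In each round of that phase, the action $\aopt^i$ would therefore have paid $i$ at least $d_i$. So agent $i$ collected at least $Td_i$ in total.

On the other hand, a heavy resource pays $v_r$ at most once to each of at most $\kappa$ agents, and the other resources pay nothing. Thus $\sum_id_i\le\kappa v(H)/T$. The set
\[
O=\{r:\ r\in\aopt^i\text{ for some }i\in U_r\}
\]
consequently satisfies
\begin{equation}\label{eq:ph2}
v(O)\ge\Wo-\kappa v(H)/T .
\end{equation}

\emph{Third phase.} Let $y_r=\sum_{j\in U_r}q_r^j$. For heavy $r$, we drop the agents outside $U_r$ and apply Lemma \ref{lem:surr} i) to get $F_w(q_r)\ge G_{\ell_r}(y_r)\ge\rho_\kappa\phi_r(y_r)$. For other $r$, Lemma \ref{lem:surr} gives $F_w(q_r)\ge G_\kappa(y_r)\ge\rho_\kappa\zeta(y_r)$. Therefore
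\begin{equation}\label{eq:ph3}
F(q)\ge\rho_\kappa\sum_rv_r\phi_r(y_r).
\end{equation}
Apply Lemma \ref{lem:learn} with the feasible array $p=(1-4\eps)\aopt+4\eps\hat q$. Since $\hat q_r$ is supported on $U_r$,
\[
\sum_{j\in U_r}p_r^j\ge\tilde x_r:=(1-4\eps)\mathbf 1\{r\in O\}+4\eps\min\{\hat y_r,1\}.
\]
As $\phi_r$ is non-decreasing, we may evaluate the bound of the lemma at $\tilde x_r\in[0,1]$. For heavy $r$ we have $\phi_r(\tilde x_r)\ge\psi(\tilde x_r)\ge\tilde x_r$. For other $r$ we have $\hat y_r\le1/2$ and hence $\tilde x_r\le1-2\eps$. In that range $\zeta=\psi$, and
\[
(1-\eps/2)\zeta(\tilde x_r)\ge(1-\eps/2)(1+2\eps/3)\tilde x_r\ge\tilde x_r .
\]
It follows that $\sum_rv_r\phi_r(y_r)\ge(1-29/T)\sum_rv_r\tilde x_r$. By \eqref{eq:ph1} and \eqref{eq:ph2},
\[
\sum_rv_r\tilde x_r\ge(1-4\eps^2)\Wo-\kappa v(H)/T,
\]
and $4\eps^2=196/T$. Using \eqref{eq:heavy}, \eqref{eq:ph3} and $\rho_\kappa\le3/4$, we obtain
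\[
\frac{F(q)}{\Wo}\ge\rho_\kappa-\frac{225\rho_\kappa+2\kappa}{T}\ge\rho_\kappa-\frac{170+2\kappa}T .
\]

Next apply Lemma \ref{lem:learn} with $p=\hat q$. Every $\phi_r(y)$ is at least $(1-\eps/2)\min\{y,1\}$, so \eqref{eq:ph1} gives $\sum_rv_r\phi_r(y_r)\ge(1-\eps)^2\Wo$. Thus
\[
F(q)/\Wo\ge\rho_\kappa(1-2\eps)\ge\rho_\kappa-11/\sqrt T.
\]
Since $\kappa\le k$ and $\rho_\kappa\ge\rho_k$, \eqref{eq:main} follows.

iii) For $k=2$ the difference is $1/12$. For $k\ge3$, let $\beta=(1-1/k)^{-k}$. Then $27/8\ge\beta\ge e^{1+1/(2k)}\ge e+e/(2k)$, while
\[
e_k-e\le\frac1{(k-1)(k-1)!}-\frac1{k!}=\frac1{(k-1)k!}\le\frac1{4k}.
\]
Hence $\beta-e_k\ge1.1/k$, and
\[
\rho_k-\poa_k=\frac{\beta-e_k}{\beta e_k}\ge\frac{1.1}{k(27/8)^2}\ge\frac1{11k}.
\]
The last assertion follows from $k\le n$.
\end{proof}

\section*{Proof of Proposition \ref{prop:async}}
\begin{proof}
The rules are constant within a window. Each agent therefore ends the window at a best response to them, whatever the order of moves.

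Use the notation of the proof of Lemma \ref{lem:learn}, with $\phi=\xi$, $p=\aopt$, and now $u_\tau=z_\tau+n\delta_\tau$. Every agent is offered $g(u_\tau)$, which is at most $g(z_\tau+j\delta_\tau)$ for all $j\le n$. So \eqref{eq:br} holds, and with it \eqref{eq:key}. By \eqref{eq:Jprime},
\[
J(u_\tau)-J(z_\tau)\le Ln\delta_\tau\,\xi(x),\qquad L=16/(7\eps).
\]
Since $\tau\delta_\tau\le2$, the relative loss in \eqref{eq:key} is at most $4nL/T\le\eps/2$. The final values $y_r$ thus satisfy $\sum_rv_r\xi(y_r)\ge(1-\eps/2)^2\Wo$.

By \eqref{eq:gamma}, $y_r$ is the average of the counts at the ends of windows $1,\dots,T$, with weights $\tau/\Gamma_T$. It is therefore the expected count at the end of window $T+1$, when the agents' actions are independent. By Lemma \ref{lem:surr}, the expected welfare at that time is at least $\rho_k\sum_rv_r\xi(y_r)$. From then on the welfare does not decrease and the allocation converges, as in Lemma \ref{lem:round}.
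\end{proof}

\section*{Proof of Theorem \ref{thm:rounds}}
\begin{proof}
Let $D$ be the even number in $\{M+k+1,M+k+2\}$. The resources are all maps $\sigma:[D]\to[k]$. The value $v_\sigma$ is the probability of $\sigma$ in the following experiment. Draw a uniform perfect matching of $[D]$. Then give each matched pair a uniform ordered pair of distinct elements of $[k]$, independently across pairs. Put $S_j^i=\{\sigma:\sigma(j)=i\}$.

We construct the action sets while the scheme runs. Initially agent $i$ plays $S_i^i$ and \emph{owns} the index $i$, and all other indices are \emph{free}. When agent $i$ is asked to respond, it moves to the best set $S_j^i$ among those with $j$ free or owned by $i$. If $j$ was free, agent $i$ now owns it. After $M$ steps, let $\mA^i$ consist of the sets $S_j^i$ with $j$ owned by $i$ or still free.

Each response belongs to $\mA^i$ and was the best in a superset of $\mA^i$. The run is thus the true run of the scheme on this instance. Some index $j$ is still free, and $S_j^1,\dots,S_j^k$ partition $\mR$, so $\Wo=1$. The final allocation is $(S^1_{j_1},\dots,S^k_{j_k})$ with distinct $j_1,\dots,j_k$. Some map has $\sigma(j_i)=i$ for all $i$, so the cardinality is $k$.

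The uncovered value is $\Prob(\sigma(j_i)\ne i\ \forall i)$. Condition on the matching, and let $Z$ be the number of matched pairs contained in $\{j_1,\dots,j_k\}$. Each such pair contributes to this probability the factor
\[
1-\frac2k+\frac1{k(k-1)}=\Bigl(1-\frac1k\Bigr)^2\Bigl(1+\frac1{(k-1)^3}\Bigr),
\]
and each remaining index contributes $1-1/k$. Since $\E Z=\binom k2/(D-1)$, the uncovered value is at least
\[
\Bigl(1-\frac1k\Bigr)^k\Bigl(1+\frac{\E Z}{(k-1)^3}\Bigr)
=1-\rho_k+\frac{(1-1/k)^{k-2}}{2k(D-1)} .
\]
Finally, $(1-1/k)^{k-2}\ge1/e$, $2e<6$ and $D-1\le M+k+1$.
\end{proof}

\section*{Proof of Theorem \ref{thm:general}}
\begin{proof}
Both schemes learn for $T$ rounds and then use the steps of Lemma \ref{lem:round}. They are local by Lemma \ref{lem:local}. It remains to bound $F(q)$ after $T$ rounds.

i) The function $w^+$ is symmetric and concave. It is also $\Delta$-Lipschitz for the $\ell_1$ norm: the mean of one $X_j$ can be changed by $s$ by altering $X_j$ on an event of probability $|s|$. Let $\mu=2/(\Delta\sqrt T)$, and for $z\in\mathbb R^n$ define
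\[
\phi(z)=\max_{p\in[0,1]^n}\Bigl\{w^+(p)-\frac{\|p-z\|_2^2}{2\mu}\Bigr\}.
\]
This Moreau envelope is symmetric, concave and differentiable, with a $1/\mu$-Lipschitz gradient \cite{Moreau}. The Lipschitz bound on $w^+$ gives $w^+\le\phi\le w^++\mu n\Delta^2/2$ on $[0,1]^n$.

In round $\tau$, use the weight $\delta_\tau$ and offer agent $i$ the price $\partial_i\phi(q_r)$, evaluated at the records at the start of the round. Discard the resources that no agent can select. Let $S=v(\mR)$ and $\Phi(q)=\sum_rv_r\phi(q_r)$, and let $\Phi_\tau$ be the value of $\Phi$ after round $\tau$.

The allocation chosen in a round maximises the linearisation of $\Phi$. Concavity and smoothness therefore give
\[
\Phi_\tau\ge(1-\delta_\tau)\Phi_{\tau-1}+\delta_\tau\Phi(\aopt)-\delta_\tau^2\,nS/(2\mu).
\]
Multiplying by $\Gamma_\tau$ and summing yields $\Phi_T\ge\Wo-2nS/(\mu T)$. Hence
\[
\sum_rv_rw^+(q_r)\ge\Wo-\frac{2nS}{\mu T}-\frac{\mu n\Delta^2S}2=\Wo-\frac{2n\Delta S}{\sqrt T}.
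\]
Each $q_r$ has at most $k$ nonzero entries, so $F_w(q_r)\ge\alpha_k(w)w^+(q_r)$. The claim follows from $\alpha_k(w)\le1$ and $S\le m\Wo/w_{\min}$.

ii) Let $\bar w$ be the piecewise linear interpolation of $w$, continued beyond $n$ with its last slope. Let $B(y)=\E\,w(\Bin(k,y/k))$, and let $\beta$ be the right side of \eqref{eq:binom}. As a Bernstein polynomial of a concave sequence, $B$ is concave. Since $B\ge\beta\bar w$ at the integers, this inequality holds on all of $[0,k]$.

We use Hoeffding's theorem \cite{Hoeffding}: among sums of $k$ independent Bernoulli variables with a given total mean, the binomial minimises the expectation of every concave function. If $p$ has at most $k$ nonzero entries and their sum is $y$, this and Jensen's inequality give
\begin{equation}\label{eq:conc}
F_w(p)\ge B(y)\ge\beta\bar w(y)\ge\beta w^+(p).
\end{equation}
If $p$ has $k$ nonzero entries, all equal to $j/k$, then $F_w(p)=B(j)$, and a uniform $j$-subset shows that $w^+(p)=w(j)$. This proves \eqref{eq:binom}.

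Run \textsc{Learn} with $U_r=[n]$, $\eps=7/\sqrt T$ and
\[
\phi(y)=\frac1\eps\int_1^{1+\eps}\frac{\bar w(sy)}s\,ds .
\]
This function is concave and non-decreasing, and $\bar w/(1+\eps)\le\phi\le\bar w$. Differentiating the identity $\eps y\phi'(y)=\bar w((1+\eps)y)-\bar w(y)$ gives, almost everywhere,
\[
y|\phi''(y)|\le\phi'(y)+\frac{\bar w'(y)}\eps\le\frac{1+\eps}{\eps}\,\frac{\bar w(y)}y .
\]
Moreover $\phi''=0$ for $y<1/(1+\eps)$, and $(1+y)/y\le2+\eps$ for larger $y$. So $\phi$ is $L$-regular, in the sense of Appendix \ref{app:lemmata}, with $L=(2+\eps)(1+\eps)^2/\eps\le4/\eps$. Then $(2+9L)/T\le\eps$, and Lemma \ref{lem:learn} with $p=\aopt$ gives
\[
\sum_rv_r\bar w(y_r)\ge\frac{1-\eps}{1+\eps}\Wo\ge(1-2\eps)\Wo .
\]
Combining this with \eqref{eq:conc} completes the proof.
\end{proof}

\section*{Proof of Theorem \ref{thm:comm}}
\begin{proof}
We reduce from promise disjointness. Here $k$ players hold sets $I_1,\dots,I_k\subseteq[D]$, which are either pairwise disjoint, or have one common element and are otherwise disjoint. For fixed $k$, distinguishing the two cases with error at most $1/3$ requires $\Omega(D)$ broadcast bits \cite{AMS}.

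Write $\alpha=\alpha_k(w)$. Choose $p\in[0,1]^k$ and $\gamma>0$ such that
\[
F_w(p)+\gamma<(\alpha+\theta/2)(w^+(p)-\gamma).
\]
Let $\nu$ be a law on $\{0,1\}^k$ that attains $w^+(p)$. For $j\in[D]$ and $r\in[m]$ draw independent vectors $Z_{j,r}\sim\nu$, and put $S_j^i=\{r:Z_{j,r}(i)=1\}$. The allocation $(S_j^1,\dots,S_j^k)$ has expected welfare $mw^+(p)$. An allocation $(S_{j_1}^1,\dots,S_{j_k}^k)$ with distinct indices has expected welfare $mF_w(p)$.

Each of these welfares is a sum of $m$ independent terms in $[0,C]$, where $C=\max_{j\le k}w(j)$. By Hoeffding's inequality, it deviates from its mean by more than $\gamma m$ with probability at most $2e^{-2m\gamma^2/C^2}$. Take $D=\lfloor e^{m\gamma^2/(kC^2)}\rfloor$. There are at most $2D^k$ such allocations, so for large $m$ we can fix sets for which no such deviation occurs.

If some $I_i$ is empty, its holder announces that the sets are disjoint. Otherwise the players run the protocol on $\mA^i=\{S_j^i:j\in I_i\}$, and announce the resulting allocation with $km$ more bits.

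In the disjoint case, its welfare is at most $m(F_w(p)+\gamma)$. In the other case $\Wo\ge m(w^+(p)-\gamma)$. The efficiency lies in $[0,1]$ and has mean at least $\alpha+\theta$, so it is at least $\alpha+\theta/2$ with probability at least $\theta/2$. On that event the welfare exceeds $m(F_w(p)+\gamma)$. Thus $\lceil4/\theta\rceil$ independent runs decide the problem with error at most $e^{-2}$, and one run must use $\Omega(D)-km$ bits.
\end{proof}

\section{Lemmata}\label{app:lemmata}
\begin{lemma}\label{lem:local}
The prices used in Algorithm \ref{alg:main} and in the proof of Theorem \ref{thm:general} are realised by local schemes.
\end{lemma}
\begin{proof}
Fix $r$ and $t$. Call an agent \emph{silent} if it has neither joined nor left $r$ since time $0$. Only one agent moves at each step, so the counts reveal who joined or left, and when. They therefore determine the whole history on $r$ of every non-silent agent.

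A silent agent has always been present or always been absent. Its record, and its membership in $V_r$, have always equalled its presence, whatever its label. The number of silent agents that are present follows from $|a_t|_r$.

Hence, given whether the mover is present, the counts determine its own past and present data, and those of the other agents up to a permutation. Each price depends symmetrically on the other agents. It is thus a function $\lambda(\mathrm{present})$ or $\lambda(\mathrm{absent})$ of the counts.

Let $c=|a_t|_r$. A mover that selects $r$ evaluates $f_{r,t}$ at $c$ if it is present, and at $c+1$ if it is absent. It suffices to set $f_{r,t}(c)=\lambda(\mathrm{present})$ and $f_{r,t}(c+1)=\lambda(\mathrm{absent})$. All other values, and any case inconsistent with the counts, are set to zero.
\end{proof}

\begin{lemma}\label{lem:round}
Starting from feasible records $q$, use steps of weight $1$ with prices $\partial_iF_w$, evaluated at the current records of each resource. After one round, the prices are those of $f^{\rm mc}$, and the welfare is at least $F(q)$ at all later times. The allocation converges in finitely many steps to a Nash equilibrium.
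\end{lemma}
\begin{proof}
The function $F$ is affine in the records of agent $i$, with coefficients $v_r\partial_iF_w(q_r)$. Those records are a convex combination of actions in $\mA^i$, so replacing them with a best response does not decrease $F$.

After one round the records are the indicators of the allocation. Then $F=W$ and the prices are marginal contributions. Each later change of action either increases $W$, or preserves $W$ and improves the mover's position in the tie-breaking order. There are finitely many such changes, and once they stop every agent is at a best response.
\end{proof}

Call $\phi:[0,\infty)\to[0,\infty)$ \emph{$L$-regular} if it is concave and non-decreasing, $\phi(0)=0$, $\phi'$ is Lipschitz, and
\[
s(1+s)|\phi''(s)|\le L\phi(s)\qquad\text{for almost all }s>0 .
\]

\begin{lemma}\label{lem:learn}
Let each $\phi_r$ be $L_r$-regular, and let $y_r=\sum_{j\in U_r}q_r^j$ at the end of \textsc{Learn}$(\phi,U)$. For every feasible $p$, with $x_r=\sum_{j\in U_r}p_r^j$,
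\[
\sum_rv_r\phi_r(y_r)\ge\sum_rv_r\Bigl(1-\frac{2+9L_r}T\Bigr)\phi_r(x_r).
\]
\end{lemma}
\begin{proof}
We omit the index $r$ from the quantities attached to a resource, and write $g=\phi'$. Let $y_\tau$ be the load $\sum_{j\in U}q^j$ after round $\tau$. Let $c_\tau$ be the number of agents in $U$ that select the resource in that round. Put
\[
z_\tau=(1-\delta_\tau)y_{\tau-1},\qquad u_\tau=y_{\tau-1}+\delta_\tau(c_\tau+1),
\]
so that $y_\tau=z_\tau+\delta_\tau c_\tau$.

During round $\tau$ the load never exceeds $u_\tau-\delta_\tau$, so every agent in $U$ is offered at least $g(u_\tau)$. The $j$-th of them to select the resource finds a load of at least $z_\tau+(j-1)\delta_\tau$, and is offered at most $g(z_\tau+j\delta_\tau)$. By concavity, the prices of the $c_\tau$ selecting agents sum to at most $(\phi(y_\tau)-\phi(z_\tau))/\delta_\tau$. Each agent earns at least what it would earn on average from its distribution in $p$. Summing over the agents gives
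\begin{equation}\label{eq:br}
\sum_rv_r\bigl(\phi(y_\tau)-\phi(z_\tau)\bigr)\ge\delta_\tau\sum_rv_r\,x\,g(u_\tau).
\end{equation}

Let $h(z)=\phi(z)-zg(z)=\int_0^zs|g'(s)|\,ds$. The tangent bound $\phi(y_{\tau-1})\le\phi(z_\tau)+\delta_\tau y_{\tau-1}g(z_\tau)$, multiplied by $1-\delta_\tau$, reads
\begin{equation}\label{eq:tan}
\phi(z_\tau)\ge(1-\delta_\tau)\phi(y_{\tau-1})+\delta_\tau h(z_\tau).
\end{equation}
Define
\[
J(u)=\int_0^u\min\{x,s\}\,|g'(s)|\,ds\le h(u).
\]
For $u\le x$ we have $J(u)+xg(u)=h(u)+xg(u)\ge\phi(x)$, by concavity. For $u\ge x$ we have $J(u)+xg(u)=h(x)+xg(x)=\phi(x)$. Consequently $0\le J\le\phi(x)$, and
\[
h(z_\tau)+xg(u_\tau)\ge\phi(x)-\bigl(J(u_\tau)-J(z_\tau)\bigr).
\]
Combine this with \eqref{eq:br} and \eqref{eq:tan}, multiply by $\Gamma_\tau$, and sum using \eqref{eq:gamma}. The result is
\begin{equation}\label{eq:key}
\sum_rv_r\phi(y_T)\ge\sum_rv_r\Bigl(\phi(x)-\frac{\Lambda}{\Gamma_T}\Bigr),
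\end{equation}
where $\Lambda=\sum_{\tau=1}^T\tau\bigl(J(u_\tau)-J(z_\tau)\bigr)$.

It remains to bound $\Lambda$. Monotonicity and concavity give $\min\{x,s\}\phi(s)/s\le\phi(x)$, so regularity yields
\begin{equation}\label{eq:Jprime}
0\le J'(s)\le\frac{L\phi(x)}{1+s}.
\end{equation}
Let $\tau\ge2$. We have $u_\tau=y_\tau+\delta_\tau(1+y_{\tau-1})$ and $1+y_\tau\ge1+z_\tau\ge(1-\delta_\tau)(1+y_{\tau-1})$. Hence both ratios
\[
\frac{1+u_\tau}{1+y_\tau}\quad\text{and}\quad\frac{1+y_{\tau-1}}{1+z_\tau}
\]
lie between $1$ and $1/(1-\delta_\tau)=(\tau+1)/(\tau-1)$. Integrating \eqref{eq:Jprime} gives
\[
J(u_\tau)-J(z_\tau)\le J(y_\tau)-J(y_{\tau-1})+2L\phi(x)\ln\frac{\tau+1}{\tau-1}.
\]
Now $\tau\ln\frac{\tau+1}{\tau-1}\le2\ln3<9/4$. Summation by parts bounds $\sum_{\tau=2}^T\tau(J(y_\tau)-J(y_{\tau-1}))$ by $T\phi(x)$. The term $\tau=1$ of $\Lambda$ is at most $\phi(x)$. Altogether $\Lambda\le(T+1)(1+9L/2)\phi(x)$, and the claim follows from \eqref{eq:key}.
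\end{proof}

\begin{lemma}\label{lem:surr}
Let $\ell\ge2$ and $0<\eps\le1/4$. Let $\psi(y)=y+y(1-y)/3$ on $[0,1]$, and $\psi(y)=1$ for $y\ge1$.
\begin{itemize}
\item[i)] If $p\in[0,1]^n$ has at most $\ell$ nonzero entries, with sum $y$, then $1-\prod_j(1-p^j)\ge G_\ell(y)$.
\item[ii)] $G_\ell\ge\rho_\ell\psi$.
\item[iii)] Both $\xi(y)$ and $\zeta(y)$ are at least $(1-\eps/2)\min\{y,1\}$. Moreover $\xi(y)\le\min\{y,1\}\le\psi(y)$ and $\zeta\le\psi$, with $\zeta=\psi$ on $[0,1-\eps]$.
\item[iv)] The functions $\xi$ and $\zeta$ are $16/(7\eps)$-regular, and $G_\ell$ is $3$-regular.
\end{itemize}
\end{lemma}
\begin{proof}
i) This is the inequality of arithmetic and geometric means.

ii) By monotonicity it suffices to consider $y\in(0,1]$. There $G_\ell(y)/y=\int_0^1(1-sy/\ell)^{\ell-1}ds$ is convex, and its tangent at $1$ gives
\[
G_\ell(y)/y\ge\rho_\ell+\bigl(\rho_\ell-G_\ell'(1)\bigr)(1-y).
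\]
We need $G_\ell'(1)=(1-1/\ell)^{\ell-1}\le2\rho_\ell/3$. For $\ell=2,3,4$ the two sides are $(1/2,1/2)$, $(4/9,38/81)$ and $(27/64,175/384)$. For $\ell\ge5$ the left side is at most $(4/5)^4<0.41$, and the right side is at least $2(1-1/e)/3>0.42$.

iii) The upper bounds follow by comparing derivatives, since $\psi'(y)=(4-2y)/3$ on $[0,1]$. If $1-y\ge\eps$, then $(1-y)(1/\eps-2/3)\ge2/3$, which means $(1-y)/\eps\ge\psi'(y)$. So $\zeta=\psi$ on $[0,1-\eps]$. On $[1-\eps,1]$ we have $\psi'\le1$, and hence $\psi'(y)-\zeta'(y)\le1-(1-y)/\eps$. Integrating gives $\zeta(1)\ge1-\eps/2=\xi(1)$. The lower bounds follow by concavity.

iv) The second derivatives of $\xi$ and $\zeta$ vanish for $s>1$, and have modulus at most $1/\eps$ for $s<1$. There $s(1+s)\le2s$, and both functions are at least $7s/8$ by iii).

The function $G_\ell''$ vanishes for $s>\ell$. For $s<\ell$,
\begin{align*}
s^2|G_\ell''(s)|&=2\,\Prob\bigl(\Bin(\ell,s/\ell)=2\bigr),\\
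s|G_\ell''(s)|&=\Prob\bigl(\Bin(\ell-1,s/\ell)=1\bigr).
\end{align*}
Both probabilities are at most $\Prob(\Bin(\ell,s/\ell)\ge1)=G_\ell(s)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MW} J. R. Marden and A. Wierman, ``Distributed welfare games,'' \emph{Oper. Res.}, vol. 61, 2013.
\bibitem{Gairing} M. Gairing, ``Covering games: Approximation through non-cooperation,'' in \emph{WINE}, 2009.
\bibitem{PM} D. Paccagnan and J. R. Marden, ``The importance of system-level information in multiagent systems design: Cardinality and covering problems,'' arXiv:1710.07460.
\bibitem{PartI} D. Paccagnan, R. Chandan, and J. R. Marden, ``Utility design for distributed resource allocation, Part I,'' arXiv:1807.01333.
\bibitem{PartII} D. Paccagnan and J. R. Marden, ``Utility design for distributed resource allocation, Part II,'' arXiv:1807.01343.
\bibitem{CPM} R. Chandan, D. Paccagnan, and J. R. Marden, ``Tractable mechanisms for computing near-optimal utility functions,'' arXiv:2102.04542.
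\bibitem{Konda} R. Konda, R. Chandan, D. Grimsman, and J. R. Marden, ``Best response sequences and tradeoffs in submodular resource allocation games,'' arXiv:2406.17791.
\bibitem{PG} D. Paccagnan and M. Gairing, ``In congestion games, taxes achieve optimal approximation,'' arXiv:2105.07480.
\bibitem{AS} A. A. Ageev and M. I. Sviridenko, ``Pipage rounding: A new method of constructing algorithms with proven performance guarantee,'' \emph{J. Comb. Optim.}, vol. 8, 2004.
\bibitem{DS} S. Dobzinski and M. Schapira, ``An improved approximation algorithm for combinatorial auctions with submodular bidders,'' in \emph{SODA}, 2006.
\bibitem{BFF} S. Barman, O. Fawzi, and P. Ferm\'e, ``Tight approximation guarantees for concave coverage problems,'' arXiv:2010.00970.
\bibitem{FLZ} M. Fahrbach, M. Liaee, and M. Zadimoghaddam, ``Accelerated relax-and-round for concave coverage problems,'' arXiv:2605.06900.
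\bibitem{FW} M. Frank and P. Wolfe, ``An algorithm for quadratic programming,'' \emph{Naval Res. Logist. Quart.}, vol. 3, 1956.
\bibitem{Jaggi} M. Jaggi, ``Revisiting Frank--Wolfe: Projection-free sparse convex optimization,'' in \emph{ICML}, 2013.
\bibitem{ADSY} S. Agrawal, Y. Ding, A. Saberi, and Y. Ye, ``Correlation robust stochastic optimization,'' arXiv:0902.1792.
\bibitem{Nisan} N. Nisan, ``The communication complexity of approximate set packing and covering,'' in \emph{ICALP}, 2002.
\bibitem{DNS} S. Dobzinski, N. Nisan, and M. Schapira, ``Approximation algorithms for combinatorial auctions with complement-free bidders,'' \emph{Math. Oper. Res.}, vol. 35, 2010.
\bibitem{Moreau} J.-J. Moreau, ``Proximit\'e et dualit\'e dans un espace hilbertien,'' \emph{Bull. Soc. Math. France}, vol. 93, 1965.
\bibitem{Hoeffding} W. Hoeffding, ``On the distribution of the number of successes in independent trials,'' \emph{Ann. Math. Statist.}, vol. 27, 1956.
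\bibitem{AMS} N. Alon, Y. Matias, and M. Szegedy, ``The space complexity of approximating the frequency moments,'' \emph{J. Comput. Syst. Sci.}, vol. 58, 1999.
\end{thebibliography}
\end{document}
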